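\documentclass[letterpaper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A Lower Bound of 1.5922 on the Geometric Dilation\\ of Finite Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{geometric dilation} of a plane graph with curved edges is the
largest factor by which a shortest route between two points of the graph,
vertices or not, exceeds their Euclidean distance. Let $\Delta$ be the
infimum of all $\delta$ such that every finite point set lies on a finite
plane graph of geometric dilation at most~$\delta$.

Ebbers-Baumann, Gr\"une and Klein proved $\pi/2\le\Delta<1.678$.
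Dumitrescu, Ebbers-Baumann, Gr\"une, Klein and Rote raised the lower bound to
$(1+10^{-11})\pi/2$, subject to a theorem on disk packings, and named
$\pi/2+0.01$ as a goal that would call for new ideas.

We prove $\Delta>1.5922>\pi/2+0.021$, without any result on disk packings.
The tangent of a closed curve of small dilation is close, on average, to a
uniformly rotating vector. Along a common arc of two such curves these vectors
rotate in opposite senses, and a weighted form of Euler's bound for planar
graphs shows that the resulting losses cannot all be small.

\vspace{1em}
\noindent{\em Key words:} computational geometry, dilation, distortion,
detour, lower bound, halving pair, Fourier series, planar graphs
\end{abstract}

\section{Introduction}

Let $G$ be a finite graph drawn in the plane without crossings, with
rectifiable curves as edges. For points $p,q$ of the drawing, write $d_G(p,q)$
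for the length of a shortest connection inside $G$, and $|pq|$ for the Euclidean
distance. The \emph{geometric dilation} of $G$ is
\[
  \delta(G):=\sup_{p,q\in G,\ p\ne q}\frac{d_G(p,q)}{|pq|}.
\]
The supremum includes the interior points of the edges, as is appropriate for a
street map on which a trip may begin anywhere. In metric geometry the same
quantity is called distortion~\cite{glp}. If only pairs of vertices count, one
obtains a rather different problem; see~\cite{egkkkl}.

Ebbers-Baumann, Gr\"une and Klein~\cite{egk} asked how much dilation must be
accepted when the graph has to pass through prescribed points. The worst case is
measured by
\[
  \Delta:=\sup_{P\subset\R^2\ \mathrm{finite}}\ \
  \inf_{G\supset P,\ G\ \mathrm{finite}}\delta(G).
\]
They obtained $\Delta<1.678$ from a modified hexagonal grid. They also showed
$\Delta\ge\pi/2$, using that every closed curve has dilation at least $\pi/2$.

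Their conjecture $\Delta>\pi/2$ was the subject of a paper by Dumitrescu,
Ebbers-Baumann, Gr\"une, Klein and Rote~\cite{degkr}, which is the work closest to
ours; see also Gr\"une's thesis~\cite{gruene}. In~\cite{degkr} a graph through a
square grid of points is shown to contain cycles of small dilation whose regions
are disjoint and cover a large square. Each of these cycles lies in a thin ring.
This is then played against a theorem of Kuperberg, Kuperberg, Matou\v sek and
Valtr~\cite{kkmv}: disjoint disks of radius at most~$1$, each enlarged by the
factor $1.00001$, cannot cover a square of side~$4$. The outcome is
\[
  \Delta\ge(1+10^{-11})\,\pi/2 .
\]
The authors of~\cite{degkr} report an apparently overlooked case in the proof
of the disk packing theorem, and therefore state their bound conditionally. They
also expect that a bound such as $\pi/2+0.01$ is out of reach without new ideas.
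To our knowledge, neither bound on $\Delta$ has been improved since.

In this article we prove, unconditionally,
\[
  \Delta>1.5922 .
\]
The excess over $\pi/2$ thus grows from about $1.6\cdot10^{-11}$ to more than
$0.021$, which is about one fifth of the distance to the upper bound. We keep
the covering by cycles from~\cite{degkr}, but we compare tangent directions
instead of positions.

Section~\ref{sec-stab} contains a new stability result. If a cycle has dilation
at most $(1+\eps)\pi/2$, then its unit tangent has mean scalar product at least
$1-\eps$ with a unit vector that rotates at constant speed. The proof combines
the halving pair transformation of~\cite{egk2} with Hurwitz's Fourier
method~\cite{hurwitz}, which Abrams et al.~\cite{acfgh} have used before to bound
chords of closed curves.

In Section~\ref{sec-arc} we look at an arc shared by two cycles. It cannot follow
both rotating vectors, and we bound the loss in terms of its length and the
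sizes of the two cycles.

In Section~\ref{sec-pack} these losses are added up. The general plan, an
inequality for each cell combined with Euler's formula, is familiar from the
honeycomb problem~\cite{hales}. The difficulty here is that the cycles may have
arbitrarily different sizes. We overcome it by an inequality for planar graphs
with vertex weights.

Section~\ref{sec-main} applies this to graphs through a square grid and proves the
main result, Theorem~\ref{thm-main}.

\section{Basic Definitions and Properties}\label{sec-def}

We identify $\R^2$ with the complex plane, so that the scalar product is
$\langle z,z'\rangle=\mathrm{Re}(z\overline{z'})$. A \emph{cycle} $C$ is a simple
closed rectifiable curve. Its \emph{region} $R(C)$ is the bounded component of its
complement, and $C$ \emph{encloses} the points of $R(C)$. We write $|C|$ for the
length of $C$, $A(C)$ for the area of $R(C)$, and
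\[
  r(C):=|C|/2\pi
\]
for the radius of a circle of the same length. The dilation $\delta(C)$ refers to
distances measured along $C$. It is known that $\delta(C)\ge\pi/2$ for every
cycle~\cite{glp,egk}.

Every cycle is given a counterclockwise arc-length parameterization $c(t)$,
extended periodically to $t\in\R$. The function $c$ is Lipschitz, and
$|\dot c|=1$ almost everywhere. The points $c(t)$ and $c(t+|C|/2)$ form a
\emph{halving pair}. The \emph{halving pair transformation}~\cite{egk2} produces the curve
\[
  c^*(t):=\tfrac12\bigl(c(t)-c(t+|C|/2)\bigr).
\]
Clearly $|\dot c^*|\le1$ and $c^*(t+|C|/2)=-c^*(t)$. Since the points of a
halving pair are $|C|/2$ apart along $C$, we have
\begin{equation}\label{eq-halving}
  |c^*(t)|\ge\frac{|C|}{4\,\delta(C)}\qquad\text{for all }t.
\end{equation}

If $|C|=2\pi$, let $a_k=\frac1{2\pi}\int_0^{2\pi}c(t)e^{-ikt}\dd t$ be the Fourier
coefficients of $c$. Parseval's identity, applied to $\int|\dot c|^2$ and to
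$A(C)=\frac12\int\mathrm{Im}(\overline c\,\dot c)$, gives Hurwitz's formulas
\begin{equation}\label{eq-hurwitz}
  \sum_{k}k^2|a_k|^2=1,\qquad \sum_k k\,|a_k|^2=\frac{A(C)}{\pi}.
\end{equation}
They contain the isoperimetric inequality $A(C)\le|C|^2/4\pi$.

\section{Stability Result for the Tangent Direction}\label{sec-stab}

The unit tangent of a circle rotates at constant speed. We show that the tangent
of a cycle of small dilation does nearly the same. For $0\le\eps\le1/20$ put
\[
  f(\eps):=\frac{1-\pi^2\eps^2/24}{1+\eps}.
\]
This function is strictly decreasing, $f(0)=1$, and $f(\eps)\ge1-\eps\ge0.95$.

\begin{lem}\label{lem-stab}
Let $0\le\eps\le1/20$, let $C$ be a cycle with $\delta(C)\le(1+\eps)\pi/2$, and let
$r=r(C)$.
\begin{itemize}
\item[{\rm(i)}] There is a number $\psi$ such that $u(t):=e^{i(t/r+\psi)}$ satisfies
\[
  \int_0^{|C|}\langle\dot c(t),u(t)\rangle\dd t\ \ge\ f(\eps)\,|C|.
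\]
\item[{\rm(ii)}] $A(C)\ge\frac52r^2$.
\end{itemize}
\end{lem}

\begin{pf}
By scaling we may take $r=1$. Then (\ref{eq-halving}) reads $|c^*|\ge1/(1+\eps)$.
Write $c^*(t)=|c^*(t)|e^{i\theta(t)}$ with a continuous real function $\theta$. It is
Lipschitz, and almost everywhere
\[
  |\dot\theta|\le|\dot c^*|/|c^*|\le1+\eps .
\]
The difference $\theta(t+\pi)-\theta(t)$ is an odd multiple of $\pi$, and it is constant
by continuity. Because $1+\eps<3$, it equals $\sigma\pi$ with $\sigma\in\{1,-1\}$. Hence
\[
  \sigma\theta(t)=t+\eta_0+\eta(t),
\]
where $\eta_0$ is a constant and $\eta$ is a $\pi$-periodic function with mean value $0$
and $\dot\eta\le\eps$.

We need two estimates for $\eta$. First, any value of $\eta$ is reached from any
other one by increasing $t$ by less than $\pi$. So two values differ by at most
$\pi\eps$, and $|\eta|\le\pi\eps<\pi/2$. Second, expand
$\eta(t)=\sum_{k\ne0}b_ke^{2ikt}$. The function $\eps-\dot\eta$ is nonnegative and has
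mean value $\eps$. Its Fourier coefficients $-2ikb_k$ therefore have modulus at
most $\eps$, and
\begin{equation}\label{eq-var}
  \frac1{2\pi}\int_0^{2\pi}\eta^2\dd t=\sum_{k\ne0}|b_k|^2
  \le\sum_{k\neq0}\frac{\eps^2}{4k^2}=\frac{\pi^2\eps^2}{12}.
\end{equation}

The curves $c$ and $c^*$ have the same Fourier coefficients of odd index. Using
$\cos\eta\ge0$, then $\cos\eta\ge1-\eta^2/2$ and (\ref{eq-var}), we obtain
\begin{equation}\label{eq-a1}
\begin{split}
  |a_\sigma|
  &=\left|\frac1{2\pi}\int_0^{2\pi}|c^*|\,e^{i\sigma\eta}\dd t\right|
  \ge\frac1{2\pi}\int_0^{2\pi}|c^*|\cos\eta\dd t\\
  &\ge\frac1{1+\eps}\cdot\frac1{2\pi}\int_0^{2\pi}\cos\eta\dd t\ \ge\ f(\eps).
\end{split}
\end{equation}
Now (\ref{eq-hurwitz}) yields
\[
  \sigma\,\frac{A(C)}\pi\ \ge\ |a_\sigma|^2-\sum_{k\ne\sigma}k^2|a_k|^2
  \ =\ 2|a_\sigma|^2-1\ \ge\ 2\cdot0.95^2-1=0.805 .
\]
This forces $\sigma=1$, and it proves (ii) because $0.805\pi>5/2$.

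Finally, $\int_0^{2\pi}\dot c(t)e^{-it}\dd t=2\pi i a_1$. With $\psi:=\arg(ia_1)$ the
integral in (i) equals $2\pi|a_1|$, so (i) follows from (\ref{eq-a1}).
\end{pf}

For each cycle $C$ to which Lemma~\ref{lem-stab} is applied, we fix one such
function $u$. The \emph{alignment} of an arc $\gamma\subseteq C$ is
\[
  I_C(\gamma):=\int\langle\dot c(t),u(t)\rangle\dd t,
\]
taken over the parameter interval of $\gamma$. Alignment is additive, it satisfies
$I_C(\gamma)\le|\gamma|$, and $I_C(C)\ge f(\eps)|C|$. The additivity is the advantage
over the ring estimate of~\cite{degkr}: the total deficit $|C|-I_C(C)\le\eps|C|$ can
be divided among the neighbors of~$C$.

\section{Two Cycles with a Common Arc}\label{sec-arc}

Each of two neighboring cycles would like their common arc to bend towards its
own region. The next lemma measures this conflict. The parameter $\beta$ will be
chosen later.

\begin{lem}\label{lem-arc}
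Let $C_1,C_2$ be cycles as in Lemma~\ref{lem-stab}, with disjoint regions and with
$r(C_j)=r_j$. Let $\gamma\subseteq C_1\cap C_2$ be an arc. Then, for $0<\beta\le\pi/6$,
\[
  I_{C_1}(\gamma)+I_{C_2}(\gamma)\ \le\
  2|\gamma|\cos\beta+8\,\frac{r_1r_2}{r_1+r_2}\,(\sin\beta-\beta\cos\beta).
\]
\end{lem}

\begin{pf}
The two regions lie on opposite sides of $\gamma$, so the counterclockwise
parameterizations run through $\gamma$ in opposite directions. Thus
$\gamma(s)=c_1(t_1+s)=c_2(t_2-s)$ for $0\le s\le|\gamma|$ and suitable $t_1,t_2$, and
\begin{align*}
  I_{C_1}(\gamma)+I_{C_2}(\gamma)
  &=\int_0^{|\gamma|}\bigl\langle\dot\gamma(s),\,u_1(t_1+s)-u_2(t_2-s)\bigr\rangle\dd s\\
  &\le\int_0^{|\gamma|}\bigl|u_1(t_1+s)-u_2(t_2-s)\bigr|\dd s .
\end{align*}
Put $\rho:=r_1r_2/(r_1+r_2)$. The angle between the two unit vectors changes at the
constant rate $1/r_1+1/r_2=1/\rho$. Hence the last integrand is $2|\cos x|$, where
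$x=s/(2\rho)+\varphi$ for some constant $\varphi$. After this substitution the last
integral becomes
\[
  2|\gamma|\cos\beta+4\rho\int_J\bigl(|\cos x|-\cos\beta\bigr)\dd x
\]
for some interval $J$.

The integrand has period $\pi$, and its integral over a period is
$2-\pi\cos\beta<0$. Removing full periods from $J$ can therefore only increase the
integral, and we may assume that $J$ has length less than $\pi$. The integral is
then at most that of the positive part of the integrand over one period, namely
\[
  \int_{-\beta}^{\beta}(\cos x-\cos\beta)\dd x=2(\sin\beta-\beta\cos\beta).
\]
\end{pf}

\section{Packings of Cycles}\label{sec-pack}

To add up the bounds of Lemma~\ref{lem-arc}, we have to control the sum of the terms
$r_1r_2/(r_1+r_2)$ over all pairs of neighbors. Each term is at most
$\min(r_1,r_2)$. An arboricity argument, as used by Chiba and Nishizeki~\cite{cn},
bounds the sum of these minima by three times the sum of all radii. The following
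lemma does better. It exploits that the term is close to the minimum only if the
radii are very different, and that edges between large and small vertices form a
bipartite graph.

\begin{lem}\label{lem-planar}
Let $(V,E)$ be a finite simple planar graph with positive vertex weights $r_v$. Then
\[
  \sum_{vw\in E}\frac{r_vr_w}{r_v+r_w}\ \le\ \frac{11}4\sum_{v\in V}r_v .
\]
\end{lem}

\begin{pf}
For an edge $e$ let $x_e\le y_e$ be the weights of its endpoints. For $t>0$ let
$V_t:=\{v\mid r_v\ge t\}$. Then $\int_0^\infty|V_t|\dd t=W$, where $W:=\sum_v r_v$.

The edges with $t\le x_e$ form a planar graph on $V_t$, so there are at most $3|V_t|$
of them. Integration over $t$ gives
\begin{equation}\label{eq-three}
  \sum_e x_e\le3W .
\end{equation}
The edges with $t\le x_e<7t\le y_e$ join $V_t\setminus V_{7t}$ to $V_{7t}$. They form a
bipartite planar graph on $V_t$, so there are at most $2|V_t|$ of them. A fixed
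edge $e$ is counted precisely if $x_e/7<t\le\min(x_e,y_e/7)$. Integration now gives
\begin{equation}\label{eq-two}
  \sum_e\bigl(\min(7x_e,y_e)-x_e\bigr)\le14W .
\end{equation}
For $0<x\le y$ we have
\begin{equation}\label{eq-kernel}
  \frac{xy}{x+y}\ \le\ \frac58\,x+\frac1{16}\bigl(\min(7x,y)-x\bigr).
\end{equation}
Indeed, for $y\ge7x$ the right side equals $x$. For $y\le7x$ it equals $(9x+y)/16$,
and $(9x+y)(x+y)-16xy=(3x-y)^2\ge0$. By (\ref{eq-three})--(\ref{eq-kernel}), the sum in
the lemma is at most $\bigl(\frac{15}8+\frac{14}{16}\bigr)W=\frac{11}4W$.
\end{pf}

{\bf Near-tightness of the bound in Lemma~\ref{lem-planar}.}
Start with a triangle whose vertices have weight $1$. In round $j=1,\dots,N$, put a
vertex of weight $3^{-j}$ into every bounded face and join it to the three corners.
Each round adds total weight $1/3$. A vertex of round $j$ receives $3\cdot2^{k-1}$
neighbors in round $j+k$, and each of these edges contributes $3^{-j}/(3^k+1)$.
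Letting $N\to\infty$, we see that $11/4$ cannot be replaced by a constant smaller than
\[
  \sum_{k\ge1}\frac{3\cdot2^{k-1}}{3^k+1}=2.66\ldots
\]

We can now combine the three lemmas. A family of cycles of a finite plane graph is
a \emph{simple packing} if their regions are pairwise disjoint and the intersection
of any two of the cycles is empty, a vertex, or a path. Since an edge has two
sides, it lies on at most two cycles of such a family.

\begin{thm}\label{thm-pack}
Let $0\le\eps\le1/20$, and let $\M$ be a simple packing of cycles, each of dilation at
most $(1+\eps)\pi/2$. Let $L=\sum_{C\in\M}|C|$, and let $U$ be the total length of the
edges that lie on exactly one cycle of $\M$. Then
\[
  \left(f(\eps)-\frac{11}\pi\sin\frac\pi{11}\right)L\ \le\ \left(1-\cos\frac\pi{11}\right)U .
\]
\end{thm}

\begin{pf}
Call two cycles of $\M$ adjacent if they share a path of positive length. This defines
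a simple graph on $\M$. It is planar: choose a point in each region, and connect the
points of adjacent cycles through an interior point of a common edge, using arcs
that do not cross inside the regions.

Put $\beta:=\pi/11$. The lengths of the common paths add up to $(L-U)/2$.
By Lemma~\ref{lem-planar}, the sum over all adjacent pairs satisfies
\[
  8\sum_{CC'}\frac{r(C)r(C')}{r(C)+r(C')}\ \le\ 22\sum_{C\in\M}r(C)\ =\ \frac{11L}{\pi}\ =\ \frac L\beta .
\]
We bound the alignment of an unshared edge by its length, and apply
Lemma~\ref{lem-arc} to every common path. Together with Lemma~\ref{lem-stab}(i) and
$\sin\beta>\beta\cos\beta$, this gives
\begin{align*}
  f(\eps)L\ \le\ \sum_{C\in\M}I_C(C)
  &\le U+(L-U)\cos\beta+\frac L\beta\,(\sin\beta-\beta\cos\beta)\\
  &=\frac{\sin\beta}{\beta}\,L+(1-\cos\beta)\,U .
\end{align*}
\end{pf}

\section{The New Lower Bound for Finite Point Sets}\label{sec-main}

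Let $\eps_0\in[0,1/20]$ be the solution of
\[
  \frac{1-\pi^2\eps_0^2/24}{1+\eps_0}=\frac{11}\pi\sin\frac\pi{11},
  \qquad\text{and let}\qquad
  \delta_0:=(1+\eps_0)\frac\pi2 .
\]
In Appendix~\ref{app-num} we check that $0.01364<\eps_0<0.01365$, and thus
$1.59222<\delta_0<1.59224$.

\begin{thm}\label{thm-main}
Let $n\ge200$. Every finite plane graph $G$ that contains the point set
$P_n:=\{-n,\dots,n\}^2$ has geometric dilation
\[
  \delta(G)\ge\delta_0-\frac3n .
\]
Consequently,
\[
  \Delta\ \ge\ \delta_0\ >\ 1.5922 .
\]
\end{thm}

In particular, already $P_{300}$ requires a dilation greater than $\pi/2+0.01$.

\medskip
\begin{pf}
The proof has two parts. First we find in $G$ a simple packing of short cycles that
covers a large square and whose members have dilation at most $\delta(G)$.
Claims~\ref{clm-short}--\ref{clm-pack} do this by the shortest-cycle construction
of~\cite[Section~5]{degkr}. We add a rule for breaking ties, customary in work on
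minimum cycle bases~\cite{hm}, which makes the intersections of the cycles connected.
Then we apply Theorem~\ref{thm-pack} to the cycles that meet a smaller square. A single
square may be useless, since many tiny cycles may crowd along its boundary.
Claims~\ref{clm-unshared} and~\ref{clm-average} show that the unshared length is
negligible on average over all concentric squares.

We may assume $\delta(G)<\delta_0<1.6$; in particular, $G$ is connected. After subdividing
edges, $G$ has no loops or multiple edges, and the points of $P_n$ are vertices. Put
$m:=n-1$ and $Q_t:=[-t,t]^2$.

\begin{claim}\label{clm-short}
Each point $x\in Q_m\setminus G$ is enclosed by a cycle of $G$ of length less than $20$.
\end{claim}
\begin{pf}
Take a unit grid square in $Q_m$ that contains $x$. The boundary of the concentric
$3\times3$ square passes through twelve points of $P_n$. Join each two consecutive
ones, $p$ and $q$, by a shortest path of $G$. This path has length less than $1.6$. So
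both the path and the segment $pq$ lie in the convex set $\{z\mid |pz|+|zq|<2\}$, which
does not contain $x$ because $|px|,|qx|\ge1$. The twelve paths therefore form a
closed walk of length less than $20$ that winds once around $x$, as the boundary of
the square does. The walk decomposes into cycles and edges traversed back and forth.
One of these cycles has nonzero winding number around~$x$.
\end{pf}

Number the edges $e_1,e_2,\dots$ and give $e_j$ the \emph{weight} $|e_j|+\tau2^{-j}$. Here
$\tau>0$ is smaller than every positive difference between the total lengths of two
sets of edges. Then different edge sets have different weights, and a strictly
shorter set is strictly lighter. Hence any two vertices are joined by a unique
lightest path, which is a shortest path and whose subpaths are again lightest.

For $x\in Q_m\setminus G$ let $C(x)$ be the lightest cycle of $G$ that encloses $x$. By
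Claim~\ref{clm-short}, $|C(x)|<20$.

\begin{claim}\label{clm-convex}
The lightest path between two vertices of $C(x)$ is contained in $C(x)$.
Moreover, $\delta(C(x))\le\delta(G)$.
\end{claim}
\begin{pf}
If such a path leaves $C(x)$, it has a subpath $\xi$ that meets $C(x)$ exactly in its
two endpoints. These split $C(x)$ into arcs $\gamma_1$ and $\gamma_2$, both heavier than
$\xi$. So the cycles $\gamma_1\cup\xi$ and $\gamma_2\cup\xi$ are both lighter than $C(x)$.
Modulo~$2$, their winding numbers around $x$ add up to that of $C(x)$, which is~$1$.
Thus one of them encloses $x$, contrary to the choice of $C(x)$.

Now take a shortest path of $G$ between two arbitrary points of $C(x)$. Each maximal
piece outside $C(x)$ connects two vertices of $C(x)$. By the first part it can be
replaced by an arc of $C(x)$ that is not longer. Hence distances along $C(x)$ agree
with distances in $G$.
\end{pf}

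It follows that $\delta(G)\ge\pi/2$, so we can write $\delta(G)=(1+\eps)\pi/2$ with
$0\le\eps<\eps_0$. Let $\M$ consist of those cycles $C(x)$ whose regions are maximal with
respect to inclusion.

\begin{claim}\label{clm-pack}
$\M$ is a simple packing, and the closed regions of its cycles cover $Q_m$.
\end{claim}
\begin{pf}
Let $C=C(x)$ and $C'=C(y)$ be different. By Claim~\ref{clm-convex}, the subgraph
$C\cap C'$ contains the lightest path between any two of its vertices. So it is empty,
a vertex, or a path. Therefore $C'\setminus C$ is connected, and lies entirely inside or
entirely outside $C$. In the first case $R(C')\subseteq R(C)$. In the second case the
connected set $R(C)$ misses $C'$, so it is contained in $R(C')$ or disjoint from it.
Hence the maximal regions are pairwise disjoint.

These regions cover $Q_m\setminus G$, which is dense in $Q_m$. As there are only finitely
many of them, their closures cover $Q_m$.
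\end{pf}

For $0<t<m$ let $\M_t$ be the set of cycles in $\M$ whose closed regions meet $Q_t$.
This is again a simple packing, and its closed regions cover $Q_t$. Let $L(t)$ and
$U(t)$ be the quantities of Theorem~\ref{thm-pack} for $\M_t$. Let $B(t)$ be the total
length of the cycles in $\M$ whose closed regions meet the boundary $\partial Q_t$.

\begin{claim}\label{clm-unshared}
$U(t)\le B(t)$.
\end{claim}
\begin{pf}
Let $C\in\M_t$ be a cycle that does not contribute to $B(t)$. It suffices to show that
every edge of $C$ lies on a second cycle of $\M_t$. The closed region of $C$ is contained
in the interior of $Q_t$. So an interior point $p$ of an edge of $C$ is a limit of
points of $Q_t$ outside this closed region. Hence $p$ belongs to the closed region of
another cycle $C'\in\M_t$. Since $p$ is also a limit of points of $R(C)$, it cannot lie
in $R(C')$. Thus $p$, and with it the whole edge, lies on $C'$.
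\end{pf}

\begin{claim}\label{clm-average}
$\displaystyle\int_0^mL(t)\dd t\ge\frac56m^3$ \ and \
$\displaystyle\int_0^mB(t)\dd t\le32(m+10)^2$.
\end{claim}
\begin{pf}
Every $C\in\M$ satisfies $A(C)\le|C|^2/4\pi\le\frac85|C|$, because $|C|<20$. Since $\M_t$
covers $Q_t$, we get $4t^2\le\frac85L(t)$. This gives the first bound.

The closed region of $C\in\M$ has diameter at most $|C|/2<10$. So it lies in $Q_{m+10}$,
and the values of $t$ for which it meets $\partial Q_t$ lie in an interval of length at
most $|C|/2$. By Lemma~\ref{lem-stab}(ii), we have $|C|^2/2=2\pi^2r(C)^2\le8A(C)$. As the
regions are disjoint,
\[
  \int_0^mB(t)\dd t\ \le\ \sum_{C\in\M}\frac{|C|^2}2\ \le\ 8\sum_{C\in\M}A(C)\ \le\ 32(m+10)^2 .
\]
\end{pf}

By Claim~\ref{clm-convex}, Theorem~\ref{thm-pack} applies to each $\M_t$. With
Claim~\ref{clm-unshared} and $1-\cos(\pi/11)<0.041$ it gives
\[
  \bigl(f(\eps)-f(\eps_0)\bigr)L(t)\le0.041\,B(t).
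\]
We integrate over $t$. Since $f(\eps)>f(\eps_0)$, Claim~\ref{clm-average} yields
\begin{equation}\label{eq-final}
  f(\eps)-f(\eps_0)\ \le\ 0.041\cdot32\cdot\frac65\cdot\frac{(m+10)^2}{m^3}.
\end{equation}
The right side tends to $0$ as $n\to\infty$, and $f$ is continuous and strictly
decreasing. This proves $\Delta\ge\delta_0$. In Appendix~\ref{app-num} we derive the
explicit estimate $\delta_0-\delta(G)\le3/n$ from (\ref{eq-final}).
\end{pf}

\section{Conclusion and Open Questions}

We now know that $1.5922<\Delta<1.678$. We have not improved the upper bound, and the
exact value of $\Delta$ remains open.

Little more can be gained from Lemma~\ref{lem-planar} alone. If $11/4$ is replaced by a
constant $\kappa$, the proof of Theorem~\ref{thm-pack} works with $\beta=\pi/(4\kappa)$. The
example in Section~\ref{sec-pack} shows that $\kappa>2.66$, so the resulting bound stays
below $1.594$.

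The main loss comes from cycles of different sizes. If all cycles of the packing have
the same length, one can take $\kappa=3/2$, and the same argument gives $1.643$ in the
limit. Can a hierarchy of cycles on many scales, arranged as in that example, be used
to construct graphs of dilation well below $1.678$?

Finally, Lemma~\ref{lem-stab} uses inequality (\ref{eq-halving}) only through one average.
The inequality holds for every halving pair, and it would be interesting to turn this
additional information into a better lower bound.

\appendix

\section{Numerical Estimates for Theorem~\ref{thm-main}}\label{app-num}

For $\beta=\pi/11$ we have $\beta^2=0.0815669\ldots$, so $1-\cos\beta\le\beta^2/2<0.041$. The
alternating series $1-\beta^2/6+\beta^4/120-\beta^6/5040+\cdots$ gives
\[
  0.986460<\frac{\sin\beta}\beta<0.986461 .
\]
With $\pi^2/24=0.411233\ldots$ we find
\[
  f(0.01364)>0.986467,\qquad f(0.01365)<0.986459 .
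\]
Since $f$ is decreasing, $0.01364<\eps_0<0.01365$. Hence $1.59222<\delta_0<1.59224$.

For $0\le\eps<\eps_0$,
\begin{align*}
  f(\eps)-f(\eps_0)
  &\ge\left(1-\frac{\pi^2\eps_0^2}{24}\right)\left(\frac1{1+\eps}-\frac1{1+\eps_0}\right)
  =f(\eps_0)\,\frac{\eps_0-\eps}{1+\eps}\\
  &\ge\frac{0.986}{1.014}\,(\eps_0-\eps)\ \ge\ 0.97\,(\eps_0-\eps).
\end{align*}
Inserting this into (\ref{eq-final}), with $m=n-1$, we obtain
\[
  \delta_0-\delta(G)=\frac\pi2(\eps_0-\eps)
  \le\frac\pi2\cdot\frac{1.5744}{0.97}\cdot\frac{(n+9)^2}{(n-1)^3}
  \le2.55\,\frac{(n+9)^2}{(n-1)^3}.
\]
The quotient $n(n+9)^2/(n-1)^3$ decreases with $n$ and is less than $1.11$ for $n=200$.
Therefore $\delta_0-\delta(G)<3/n$ for all $n\ge200$.

\end{document}
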